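# Robust Strategies for Parametric Probabilistic Automata: A Computability Boundary between Degrees One and Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy for a parametric probabilistic automaton (pPA) is *robust* if it meets a specification at every parameter valuation in a region. It does not know the valuation, but it can learn from the transitions it observes. We study whether the best robust guarantee can be approximated on graph-preserving regions, and find a sharp boundary. For every parallel composition of pPAs with affine transition probabilities, every graph-preserving polytope, and every multi-objective ω-regular query, the guarantee can be computed to any precision, together with a near-optimal finite-memory strategy. For bilinear transition probabilities, no algorithm distinguishes a robust reachability probability of at most ε from one of at least 1−ε. This holds with a fixed graph, a fixed number of parameters, and all parametric probabilities in [1/4, 3/4]. Consequently, no sound and effective proof system, assume-guarantee or otherwise, is complete for ruling out robust strategies.

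## 1 Introduction

*Probabilistic model checking* [BK08] determines how likely a Markov model is to satisfy a specification. When transition probabilities are uncertain, they can be written as polynomials in parameters that range over a region. Mertens, Quatmann and Katoen [MQK25] introduced *parametric probabilistic automata* (pPAs), which equip such models with parallel composition. Their assume-guarantee (AG) rules establish that every strategy meets a specification at every valuation. They name reasoning about robust valuations and robust strategies as a next step.

For reachability, the existence of a robust *valuation* ($\exists v\,\forall\sigma$) is a decidable question about the real numbers [JKPW21]. A robust *strategy* ($\exists\sigma\,\forall v$) is what a designer needs when the parameters remain unknown at run time. This problem is of a different kind, because the strategy can experiment before it makes an irreversible choice.

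For *finitely many* valuations, the best robust guarantee can be approximated [RS14, CDRS25, BR26]. Regions, however, are usually boxes or polytopes. Replacing them by a fine grid is not justified by continuity. Inside an end component a strategy can take as many free samples as it likes, and so it can tell arbitrarily close valuations apart.

*This paper shows that on graph-preserving polytopes, robust synthesis can be solved approximately for compositions of affine pPAs, and cannot be solved approximately for pPAs of degree two.*

**Example 1.** A sender must transmit a message over one of two links with reliabilities $p$ and $q$. It knows only that $(p,q)$ is $(0.9,0.5)$ or $(0.5,0.9)$, and it may first send any number of probes.

- Suppose the links are synchronised affine components and a probe reveals the outcome on each link. The sender can identify the better link and guarantee a success probability arbitrarily close to $0.9$.
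- Suppose a probe reveals only whether both links worked, which has probability $pq=0.45$ in either case. Then probing is useless, and the best guarantee is $0.7$.

Both models have transition probabilities of degree two. In the first, the strategy sees the affine factors separately. This difference turns out to separate computable from uncomputable.

**Contributions.** To our knowledge, the following are the first results on whether history-dependent robust ω-regular synthesis can be approximated over a graph-preserving continuum of valuations.

- We approximate the robust value of any multi-objective ω-regular query on any composition of affine pPAs (Theorem 5). The main step shows that a computable number of samples is almost as good as unboundedly many.
- We prove that for bilinear pPAs, distinguishing a robust reachability value of at most $\varepsilon$ from one of at least $1-\varepsilon$ is undecidable (Theorem 13). The construction uses no rare events and no hidden state other than the fixed valuation. Its core is a fixed finite family of tests that detects an error at *any* position of an infinite digit expansion with *constant* advantage.
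- We deduce that AG reasoning about robust strategies is necessarily incomplete, that the memory of good strategies has no computable bound, and that checking finitely many rational valuations can be arbitrarily misleading (Corollary 14).

Section 2 fixes notation and Section 3 gives the algorithm. Section 4 develops the tests, and Section 5 builds the undecidable pPAs from them. Section 6 discusses related work and Section 7 concludes. Two routine proofs are in Appendix A.

## 2 Preliminaries

We write $[\varphi]\in\{0,1\}$ for the truth value of $\varphi$, $\mathrm{TV}$ for total variation distance, $\|\cdot\|$ for the Euclidean norm, and $\mathrm{proj}_W$ for orthogonal projection onto a subspace $W$.

### 2.1 Parametric Probabilistic Automata

**Definition 2 (pPA [MQK25]).** A *pPA* over an alphabet $\Sigma$ is a tuple $\mathcal M=(S,s^{init},V,Act,\mathbf P,L)$ with finite sets $S$, $V$, $Act$ of states, parameters and actions. To each enabled *pair* $(s,\alpha)$, the function $\mathbf P$ assigns polynomials $\mathbf P(s,\alpha,s')\in\mathbb Q[V]$ for $s'\in S$, and $L$ assigns a label in $\Sigma$.

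We assume that every state, also in a composition, has an enabled action. A valuation $v\in\mathbb R^V$ is *graph-preserving* if every $\mathbf P(s,\alpha,\cdot)[v]$ is a probability distribution and no non-zero transition polynomial vanishes at $v$. A region $R\subseteq\mathbb R^V$ is graph-preserving if all its valuations are.

A pPA is *affine* if its polynomials have degree at most one. It is *bilinear* if they have degree at most two and contain no square of a parameter.

We use one property of the parallel composition $\mathcal M_1\parallel\dots\parallel\mathcal M_n$. Its states are tuples $(s_1,\dots,s_n)$, and the distribution of each pair is a product $\mu_1\times\dots\times\mu_n$. Each $\mu_j$ is either the distribution of a pair of $\mathcal M_j$ or the Dirac distribution at $s_j$. The components may share parameters.

A *strategy* $\sigma$ maps finite paths to distributions over enabled actions. It has no access to $v$. Together, $v$ and $\sigma$ induce a probability measure $\Pr^{v,\sigma}$ on infinite paths.

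We may describe strategies by procedures that use private randomness. Under such a procedure, a finite path $\pi$ has probability $x(\pi)\cdot\mathbf P(\pi)[v]$. Here $\mathbf P(\pi)$ is the product of the transition polynomials along $\pi$, and $x(\pi)$ does not depend on $v$. Ratios of the numbers $x(\pi)$ therefore define a strategy with the same behaviour at all valuations [Kuh53].

### 2.2 Robust Values

**Definition 3 (Robust Value).** An *mo-query* is a set $\mathsf X=\{\mathbb P_{\ge p_1}(\mathcal L_1),\dots,\mathbb P_{\ge p_k}(\mathcal L_k)\}$ with rational $p_i$ and ω-regular languages $\mathcal L_i\subseteq\Sigma^\omega$. Its *robust value* on $R$ is
$$\mathrm{val}(\mathcal M,R,\mathsf X)=\sup_\sigma\ \inf_{v\in R}\ \min_{i}\ \big(\Pr\nolimits^{v,\sigma}(\mathcal L_i)-p_i\big).$$

A single strategy satisfies $\mathsf X$ throughout $R$ if the value is positive, and none does if it is negative. Upper bounds on probabilities are expressed by complementing languages. For an absorbing state $\top$ we write
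$$\mathrm{val}(\mathcal M,R,\Diamond\top)=\sup_\sigma\inf_{v\in R}\Pr\nolimits^{v,\sigma}(\Diamond\top),$$
which is the special case $k=1$, $p_1=0$.

An *end component* (EC) is a non-empty, strongly connected set of pairs that is closed under successors. Maximal ECs are called MECs. A pair is *internal* if it belongs to a MEC and *external* otherwise. On a graph-preserving region these notions do not depend on $v$. Under any strategy, the set $\mathrm{Inf}(\pi)$ of pairs that occur infinitely often is almost surely an EC [dA97].

**Lemma 4.** *Let $R$ be graph-preserving and let all non-zero transition probabilities be at least $p_{\min}>0$ on $R$. Put $K=|S|\,(|Act|/p_{\min})^{|S|}$. For every $v\in R$:*

1. *Under any strategy, the expected number of external steps is at most $K$.*
2. *Starting in a MEC and choosing its actions uniformly at random, the expected time until a given pair of that MEC is played is at most $K$.*

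## 3 Robust Synthesis for Affine Components

**Theorem 5 (Approximation).** *There is an algorithm with the following input: affine pPAs $\mathcal M_1,\dots,\mathcal M_n$, a non-empty rational polytope $R$ that is graph-preserving for each of them, an mo-query $\mathsf X$, and a rational $\varepsilon>0$. It computes $\mathrm{val}(\mathcal M_1\parallel\dots\parallel\mathcal M_n,R,\mathsf X)$ up to $\varepsilon$, and a finite-memory strategy that attains this value up to $\varepsilon$.*

Let $\mathcal M$ be the composition together with deterministic Rabin automata for the $\mathcal L_i$. The automata are further components with Dirac transitions, and they do not change the value. Whether the trace of a path $\pi$ is in $\mathcal L_i$ now depends only on $\mathrm{Inf}(\pi)$. We call an EC *$i$-accepting* accordingly.

After a rational affine change of coordinates on the affine hull of $R$, we have $R\subseteq\mathbb R^d$, and $R$ lies between the balls of radii $\rho>0$ and $\Delta\ge1$ around $0$. We assume $d\ge1$, adding an unused parameter if necessary. We can compute $p_{\min}$, $K$, and a number $\Lambda\ge1$ such that
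$$\mathrm{TV}\big(\mathbf P(s,\alpha,\cdot)[v],\,\mathbf P(s,\alpha,\cdot)[v']\big)\le\Lambda\|v-v'\|$$
for all pairs and all $v,v'\in R$.

### 3.1 Bounded Learning

**Definition 6 (Plan).** A *plan of horizon $h$* is a strategy that, after at most $h$ steps, either gives up or *commits* to an EC $E'$ inside the MEC of the current state. After committing, it plays internal actions uniformly until it reaches $E'$, and then it plays the actions of $E'$ uniformly. After giving up, it plays all enabled actions uniformly.

After a commitment to $E'$, almost surely $\mathrm{Inf}=E'$ at every $v\in R$. Let $c_i(v)$ be the probability that a given plan commits to an $i$-accepting EC. Then $c_i(v)$ is a lower bound on the plan's probability of $\mathcal L_i$.

**Lemma 7 (Bounded Learning).** *For $0<\varepsilon\le1$ one can compute $h=O(\varepsilon^{-7})$, with a constant depending on $\mathcal M$ and $R$, such that the following holds. For every strategy $\sigma$ there is a plan of horizon $h$ with*
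$$c_i(v)\ \ge\ \inf_{v'\in R}\Pr\nolimits^{v',\sigma}(\mathcal L_i)-\varepsilon\qquad\text{for all } i \text{ and all } v\in R.$$

The plan cannot learn $v$ exactly, whereas $\sigma$ may exploit arbitrarily fine information. So the plan simulates $\sigma$ at a randomly perturbed valuation. The perturbation hides the plan's estimation error, and samples from the perturbed model can be produced without taking real steps.

*Proof.* **Estimates.** For a MEC $E$, consider the affine functions that occur as entries of the factors $\mu_j$ of its pairs. Let $W_E\subseteq\mathbb R^d$ be the span of their gradients. The distributions of the pairs of $E$ depend only on $\mathrm{proj}_{W_E}v$.

Each of these affine functions is the probability of an observable event, namely that a given pair moves a given component to a given state. Let $m$ be the number of such events over all MECs.

Let $W$ be a sum of some of the spaces $W_E$. Suppose the probabilities of the corresponding events are known up to an error $\xi$. Choosing a basis of $W$ among the gradients and solving a linear system gives $\hat v\in W$ with
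$$\|\hat v-\mathrm{proj}_Wv\|\le A\xi .$$
There are finitely many such sums, so one computable constant $A\ge1$ works for all of them. Set
$$\delta=\frac{\varepsilon}{10K\Lambda\Delta},\qquad \lambda=\delta\rho\sqrt{\frac{\varepsilon}{5d}},\qquad \xi=\frac{\varepsilon\lambda}{5A|S|},\qquad N=\Big\lceil\frac{5m}{\varepsilon\xi^2}\Big\rceil=O(\varepsilon^{-6}).$$

**The procedure.** It maintains a *virtual path*, a subspace $W$ and a vector $w\in W$. Initially these are $s^{init}$, $\{0\}$ and $0$. The real state and the last virtual state are always equal or in the same MEC. The procedure repeats the following steps.

1. If the real state lies in a MEC $E$ that has not been sampled, play its actions uniformly until every pair of $E$ has been played $N$ times. Put $W'=W+W_E$ and $Z=W'\cap W^\perp$. Compute the estimate $\hat v\in W'$ from the first $N$ outcomes of each pair sampled so far. Draw a standard Gaussian vector $G_Z$ in $Z$ and update
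$$w:=w+(1-\delta)\,\mathrm{proj}_Z\hat v+\lambda G_Z,\qquad W:=W'.$$
2. Extend the virtual path according to $\sigma$ for as long as $\sigma$ chooses internal pairs. Draw their successors privately from $\mathbf P(s,\alpha,\cdot)[w]$. Give up if this is not a distribution.
3. If $\sigma$ chooses an external pair $(s,\alpha)$, move to $s$ by uniformly random internal actions and play $\alpha$. Append $\alpha$ and the real successor to the virtual path, and return to step 1.
4. If the extension is infinite, commit to its set $\mathrm{Inf}$ if that is an EC, and give up otherwise.

Step 2 is one draw from a probability measure on finite and infinite extensions. It takes no real steps, and it need not be effective.

**Removing the estimation error.** Fix $v\in R$. Define the *ideal* process by replacing $\hat v$ with $v$ in step 1.

Draw the first $N$ outcomes of every internal pair in advance. By Chebyshev's inequality, all $m$ empirical frequencies are within $\xi$ of their means, except with probability $m/(N\xi^2)\le\varepsilon/5$. Given accurate frequencies, the two processes differ only in the means of at most $|S|$ Gaussian draws, each by at most $A\xi$.

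Gaussians with covariance $\lambda^2I$ and means $a,a'$ have total variation distance at most $\|a-a'\|/\lambda$. So the two processes can be coupled to agree, except with further probability $|S|A\xi/\lambda=\varepsilon/5$.

**The ideal process.** We may generate it by drawing one standard Gaussian $G\in\mathbb R^d$ at the start and putting $G_Z=\mathrm{proj}_ZG$. Indeed, by induction the past depends on $G$ only through $\mathrm{proj}_WG$, and $Z\perp W$. Hence $\mathrm{proj}_ZG$ is conditionally a standard Gaussian in $Z$. We then always have
$$w=\mathrm{proj}_Wv^*,\qquad\text{where } v^*=(1-\delta)v+\lambda G.$$

By Markov's inequality for $\|G\|^2$, we have $\lambda\|G\|\le\delta\rho$ except with probability $\varepsilon/5$. Condition on such a $G$. Then $v^*\in R$ by convexity, and $\|v^*-v\|\le2\delta\Delta$.

The virtual path is now a run of $\sigma$ whose internal steps follow $v^*$ and whose external steps follow $v$. Couple it with a run of $\sigma$ at $v^*$. Each external step breaks the coupling with probability at most $2\Lambda\delta\Delta$. By Lemma 4(1), the coupling breaks with probability at most $2K\Lambda\delta\Delta=\varepsilon/5$. If it does not break, the process almost surely commits to the set $\mathrm{Inf}$ of that run.

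Altogether, the real procedure commits to an $i$-accepting EC with probability at least $\inf_{v'\in R}\Pr^{v',\sigma}(\mathcal L_i)-4\varepsilon/5$.

**Truncation.** By Lemma 4(2), all executions of step 1 together take at most $N|S||Act|K$ steps in expectation. Each execution of step 3 takes at most $K$ steps in expectation and ends with a real external step. By Lemma 4(1), there are at most $K$ such executions in expectation.

Let $h$ be an integer at least $5(N|S||Act|K+K^2)/\varepsilon$, and give up after $h$ steps. By Markov's inequality this loses at most $\varepsilon/5$. ∎

### 3.2 Optimising over Plans

*Proof of Theorem 5.* Assume $\varepsilon\le1$ and take $h$ from Lemma 7. We describe plans in sequence form [KMS94].

For every path $\pi$ of length at most $h$ from $s^{init}$, and every option $o$ at $\pi$, take a variable $x(\pi,o)\ge0$. The options are the available commitments and, if $|\pi|<h$, the enabled actions. Impose
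$$\sum_o x(s^{init},o)\le1,\qquad \sum_o x(\pi\alpha s,o)\le x(\pi,\alpha).$$
The solutions are exactly the path weights of plans of horizon $h$, with slack corresponding to giving up. Moreover,
$$c_i(v)=\sum_\pi\ \sum_{E'\ i\text{-accepting}}x(\pi,E')\,\mathbf P(\pi)[v]$$
is linear in $x$. Coupling $h$ steps shows that $c_i$ is $h\Lambda$-Lipschitz on $R$.

Compute a finite set $F\subseteq R$ of rational points such that every point of $R$ is within $\varepsilon/(h\Lambda)$ of $F$. Maximise $z$ subject to $c_i(v)-p_i\ge z$ for all $i$ and all $v\in F$. This is a finite rational linear program.

By Lemma 7, its optimum $z^*$ is at least $\mathrm{val}-\varepsilon$. By the Lipschitz bound, an optimal plan guarantees $z^*-\varepsilon$ on all of $R$. Thus $|z^*-\mathrm{val}|\le\varepsilon$, and this finite-memory plan is $2\varepsilon$-optimal. Running the algorithm with $\varepsilon/2$ proves the theorem. ∎

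**Remark 8.** The proof uses affine factors only for internal pairs. External pairs may carry arbitrary polynomials. In particular, Theorem 5 also holds for every pPA whose end components have constant probabilities.

## 4 Testing Digit Expansions

We now prepare the undecidability proof. An adversary, *nature*, chooses the parameters. We let it write a certificate of non-termination into the digits of finitely many real numbers, subject to linear equations. If the machine halts, some of these numbers must have an invalid digit, possibly very far down.

The strategy has to profit from this error by an amount that does not depend on its position. We achieve this in two steps. First, we show that an error must appear at nearly the same depth in two numbers that honest play keeps independent. Second, we shift one of these numbers by one digit. This changes the relative depth of the errors but does not change the honest distribution.

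### 4.1 Tracks and Defects

Let $\Gamma$ be a non-empty finite set, to be chosen in Section 4.3, and let $\Omega=\{\pm1\}^7$. The sets $\{w\}\times\Omega$ with $w\in\Gamma$ are called *fibres*.

Let $\mathcal U$ be the vector space of functions $\Gamma\times\Omega\to\mathbb R$ that sum to zero on every fibre. Let $\mathcal B\subseteq\mathcal U$ consist of its $\pm1$-valued members. Two functions $\chi,\chi'\in\mathcal B$ are *independent* if $(\chi,\chi')$ is uniformly distributed on $\{\pm1\}^2$ on every fibre.

Choose an integer $H\ge2$ with the following property. For every basis $\chi_1,\dots,\chi_r$ of $\mathcal U$ contained in $\mathcal B$ and every $\chi\in\mathcal B$, there are integers $h_0\ge1,h_1,\dots,h_r$ with
$$h_0\chi=\sum_{i\ge1}h_i\chi_i,\qquad \sum_{i\ge0}|h_i|\le H.\tag{1}$$
Such an $H$ exists because $\mathcal B$ is a finite set of integer vectors. Put $B=2H+1$ and $C=9H^2$.

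If $m_1,m_2,\dots$ are integers with $|m_n|\le H$, and $n$ is the first index with $m_n\ne0$, then summing the geometric tail gives
$$\Big|\sum_{p\ge1}m_pB^{-p}\Big|\ge B^{-n}/2.\tag{2}$$

We read each digit sequence in three bases at once. Let $D=\mathrm{diag}(B^{-1},B^{-2},B^{-3})$ and $\mathbf e=(1,1,1)$. For a bounded sequence $\beta=(\beta_n)_{n\ge1}$ put
$$\langle\beta\rangle=\sum_{n\ge1}\beta_nD^n\mathbf e\in\mathbb R^3.$$
The points $\langle\beta\rangle$ with all $\beta_n\in\{\pm1\}$ are called *tracks*. They form a compact set.

For $z\in\mathbb R^3$ let $\|z\|_*=\max_{k}|z_k|^{1/k}$. This function satisfies the triangle inequality, and
$$\|Dz\|_*=\|z\|_*/B,\qquad \|az\|_*\le\max(1,|a|)\,\|z\|_*\quad(a\in\mathbb R).$$
The *defect* $\mathrm{def}(T)$ of $T\in\mathbb R^3$ is its $\|\cdot\|_*$-distance from the set of tracks. It is continuous in $T$. Negation maps tracks to tracks. So does $T\mapsto D(\mathbf e+T)$, which prepends the digit $1$. Hence
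$$\mathrm{def}(-T)=\mathrm{def}(T),\qquad \mathrm{def}\big(D(\mathbf e+T)\big)\le\mathrm{def}(T)/B.\tag{3}$$

### 4.2 Errors Come in Pairs

**Lemma 9.** *Let $\mathcal G\subseteq\mathcal B$ contain at least one member of every independent pair. Then $\mathcal G$ spans $\mathcal U$. Moreover, every linear functional $\ell$ on $\mathcal U$ with $\ell(\mathcal G)\subseteq\{\pm1\}$ has the form $\ell(f)=\kappa f(s)$ for a sign $\kappa$ and a point $s\in\Gamma\times\Omega$.*

*Proof.* The 127 products of non-empty sets of coordinates of $\Omega$ are pairwise independent members of $\mathcal B$. Apply one uniformly random fibre-preserving permutation of $\Gamma\times\Omega$ to all of them. They remain pairwise independent, so at most one lies outside $\mathcal G$. Each becomes uniformly distributed on $\mathcal B$. Therefore $|\mathcal B\setminus\mathcal G|\le|\mathcal B|/127$.

Write a functional as $\ell(f)=\sum_sc_sf(s)$. Call two points $s,s'$ of the same fibre an *uneven couple* if $c_s\ne c_{s'}$.

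Suppose there is an uneven couple. More than half of the members of $\mathcal B$ take opposite values on it. Exchanging these two values partitions those members into groups of two. Since $1/4>1/127$, some group lies in $\mathcal G$, and $\ell$ takes two different values on it. So a functional that vanishes on $\mathcal G$ has coefficients that are constant on each fibre, and it vanishes on $\mathcal U$. This proves that $\mathcal G$ spans $\mathcal U$.

Suppose there are two disjoint uneven couples. More than a quarter of the members of $\mathcal B$ take opposite values on both. The two exchanges partition those members into groups of four. Since $1/16>1/127$, some group lies in $\mathcal G$. On this group $\ell$ takes the values $x\pm y\pm z$ with $y,z\neq0$, which include three distinct numbers.

So if $\ell(\mathcal G)\subseteq\{\pm1\}$, there are no two disjoint uneven couples. Then $c$ is constant on all fibres but at most one. On that fibre, consider a most frequent value. If it occurred only once, or if two points missed it, there would be two disjoint uneven couples. Hence $c$ is constant there except at one point $s$. This gives $\ell(f)=\kappa f(s)$ on $\mathcal U$, and evaluating on $\mathcal G$ gives $\kappa=\pm1$. ∎

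Call a linear map $Y\colon\mathcal U\to\mathbb R^3$ *exact* if there are signs $\kappa_n$ and points $s_n\in\Gamma\times\Omega$ such that
$$Yf=\big\langle(\kappa_nf(s_n))_{n\ge1}\big\rangle\qquad\text{for all }f\in\mathcal U.$$
For an arbitrary linear map $Y$, define
$$\tau(Y)=\max_{\chi,\chi'\text{ independent}}\ \min\big(\mathrm{def}(Y\chi),\mathrm{def}(Y\chi')\big).$$

**Lemma 10 (Rigidity).** *If $\tau(Y)=0$, then $Y$ is exact. In general, there is an independent pair $\chi,\chi'$ such that both $\mathrm{def}(Y\chi)$ and $\mathrm{def}(Y\chi')$ lie in $[\tau(Y),\,C\tau(Y)]$.*

*Proof.* Write $\tau=\tau(Y)$. We construct an exact $Y^*$ with
$$\|Y\chi-Y^*\chi\|_*\le C\tau\qquad\text{for all }\chi\in\mathcal B.\tag{4}$$
The first claim then follows because $\mathcal B$ spans $\mathcal U$. For the second, each $Y^*\chi$ is a track, so all defects $\mathrm{def}(Y\chi)$ are at most $C\tau$. Take a pair that attains the maximum defining $\tau$.

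Lemma 9 applies to $\mathcal G=\{\chi\in\mathcal B:\mathrm{def}(Y\chi)\le\tau\}$. For each $\chi\in\mathcal G$, choose a sign sequence $\beta(\chi)$ with $\|Y\chi-\langle\beta(\chi)\rangle\|_*\le\tau$. Choose a basis $\chi_1,\dots,\chi_r\in\mathcal G$. Let $\ell_n$ be the linear functional with $\ell_n(\chi_i)=\beta_n(\chi_i)$ for all $i$.

Take $\chi\in\mathcal G$ with its relation (1), and put
$$m_n=h_0\beta_n(\chi)-\sum_ih_i\beta_n(\chi_i).$$
Applying $Y$ to (1) and reading the first coordinate gives $|\sum_nm_nB^{-n}|\le H\tau$. By (2), $m_n=0$ whenever $B^{-n}>2H\tau$.

For every such $n$ we thus have $\ell_n(\chi)=\beta_n(\chi)\in\{\pm1\}$ for all $\chi\in\mathcal G$. By Lemma 9, $\ell_n(f)=\kappa_nf(s_n)$ for some $\kappa_n$ and $s_n$. Choose $\kappa_n,s_n$ arbitrarily for the remaining $n$. This defines $Y^*$.

The tracks $\langle\beta(\chi_i)\rangle$ and $Y^*\chi_i$ agree in all digits before the first index $n_1$ with $B^{-n_1}\le2H\tau$. If $\tau=0$, they agree everywhere. Otherwise their $k$-th coordinates differ by at most $4B^{-kn_1}$, so their distance is at most $4B^{-n_1}\le8H\tau$. In both cases
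$$\|(Y-Y^*)\chi_i\|_*\le9H\tau.$$
For any $\chi\in\mathcal B$, relation (1) now gives $\|(Y-Y^*)\chi\|_*\le\sum_{i\ge1}|h_i|\cdot9H\tau\le C\tau$. This is (4). ∎

### 4.3 Computations as Linear Equations

We use machines with a finite set $Q$ of control states, an initial state $q_0$, a halting state $q_h$, and one register holding a positive integer. Each $q\ne q_h$ has one of the following instructions, with $k\in\{2,3\}$:

- *multiply*: go from $(q,p)$ to $(q',kp)$;
- *divide*: go from $(q,p)$ to $(q',p/k)$ if $k\mid p$, and to $(q'',p)$ otherwise.

There is a fixed such machine for which halting from $(q_0,m)$, with $m$ as input, is complete for the recursively enumerable sets [Min67]. It stores the counters $i,j$ of a universal two-counter machine as $2^i3^j$. Fix this machine.

A *letter* is a pair $a=(A,z)$ with $A\subseteq Q\setminus\{q_h\}$ and $z\in\{0,1\}$. Let $I=\{(k,i):1\le k\le3,\ 0\le i<k\}$, which has six elements. A *window* is a family $w$ of letters $w_{k,i}=(A_{k,i},z_{k,i})$ indexed by $I$. It is *legal* if the following hold:

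- For each multiply instruction, $q\in A_{1,0}$ implies $q'\in A_{k,0}$.
- For each divide instruction, $q\in A_{k,0}$ implies $q'\in A_{1,0}$, and $q\in A_{k,i}$ with $i>0$ implies $q''\in A_{k,i}$.
- If $z_{2,1}=1$ and $z_{2,0}=0$, then $q_0\in A_{1,0}$.

Let $\Gamma$ be the set of legal windows. The $n$-th window of a letter sequence $a_p=(A_p,z_p)$, $p\ge1$, is $(a_{kn-i})_{(k,i)\in I}$. The sequence is a *certificate for $m$* if all its windows are legal and $z_p=1$ exactly for $p\le2m-1$.

Given these bits $z_p$, legality says precisely that the set $\{(q,p):q\in A_p\}$ contains $(q_0,m)$ and is closed under machine steps. This set avoids $q_h$. So a certificate for $m$ exists if and only if the machine does not halt on $m$.

Index the seven coordinates of $r\in\Omega$ by $I\cup\{*\}$. They serve as random masks. For $(k,i)\in I$ and each letter $a$, define the following members of $\mathcal U$:
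$$f_{k,i,a}(w,r)=r_{k,i}\,[w_{k,i}=a],\qquad g_{k,a}(w,r)=r_{k,0}\,[w_{1,0}=a],$$
$$f_*(w,r)=r_*,\qquad g_*(w,r)=r_*\,[z_{1,0}=0].$$
Consider these equations for two linear maps $Y^1,Y^2\colon\mathcal U\to\mathbb R^3$, for all $k\in\{1,2,3\}$ and all letters $a$:
$$(Y^2g_{k,a})_1=\sum_{i<k}B^i\,(Y^1f_{k,i,a})_k,\qquad (Y^2g_*)_1=B^{-(2m-1)}\,(Y^1f_*)_1.\tag{E$_m$}$$

**Lemma 11.**

1. *If (E$_m$) has a solution with $Y^1$ and $Y^2$ both exact, then the machine does not halt on $m$.*
2. *If the machine does not halt on $m$, then (E$_m$) has a random solution $Y^lf=\langle(f(w_n,r^l_n))_n\rangle$, $l=1,2$, where the windows $w_n$ are fixed and, for each $l$, the masks $r^l_1,r^l_2,\dots$ are independent and uniform on $\Omega$.*

*Proof.* (1) Let $Y^l$ be given by signs $\kappa^l_n$ and points $(w^l_n,r^l_n)$. Put $a_p=(w^2_p)_{1,0}$.

For fixed $k$, every $p\ge1$ is uniquely of the form $kn-i$ with $n\ge1$ and $0\le i<k$, and $B^iB^{-kn}=B^{-p}$. So both sides of each equation are base-$B$ expansions with digits in $\{0,\pm1\}$. By (2), they agree digit by digit.

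Taking absolute values of the digits in the first equation gives $[a_{kn-i}=a]=[(w^1_n)_{k,i}=a]$ for all letters $a$. Hence the $n$-th window of $(a_p)$ is $w^1_n$, which is legal. The second equation gives $z_p=0$ exactly for $p>2m-1$. So $(a_p)$ is a certificate.

(2) Let $w_n$ be the windows of a certificate. Draw the $r^1_n$ independently and uniformly. Put
$$(r^2_{kn-i})_{k,0}=(r^1_n)_{k,i},\qquad (r^2_{n+2m-1})_*=(r^1_n)_*,$$
and draw all remaining coordinates of the $r^2_p$ afresh. Distinct coordinates of $r^2$ copy distinct coordinates of $r^1$. So the $r^2_p$ are also independent and uniform. The equations hold digit by digit. ∎

### 4.4 The Tests

Represent $(Y^1,Y^2)$ by a vector $y\in\mathbb R^{d_0}$, where $d_0=6|\Gamma||\Omega|$, through
$$(Y^lf)_k=\sum_sf(s)\,y_{l,k,s}.$$
The equations (E$_m$) define a rational subspace. Let $\Pi_m$ be the orthogonal projection onto it, which is a computable rational matrix.

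To $x\in X=[-1,1]^{d_0}$ we associate the maps represented by $\Pi_mx$. They always satisfy (E$_m$). The solutions in Lemma 11(2) arise in this way, from the point $x\in X$ with coordinates $\sum_n[(w_n,r_n^l)=s]\,B^{-kn}$, which $\Pi_m$ fixes.

Let $J$ be the set of triples $j=(l,\chi,\chi')$ with $l\in\{1,2\}$ and $\chi,\chi'$ independent. For $j\in J$ and $t\in\{\pm1\}$, define affine maps $X\to\mathbb R^6$ by
$$u^t_j(x)=(Y^l\chi,\ t\,Y^l\chi'),\qquad \bar u_j(x)=\big(Y^l\chi,\ D(\mathbf e+Y^l\chi')\big).$$
Finally put
$$c=\frac1{2(2C+1)^2\,|J|}.$$
Neither $J$ nor $c$ depends on $m$.

**Proposition 12.**

1. *Suppose the machine does not halt on $m$. Then there are a random point $x\in X$ and uniform random signs $(\zeta_j)_{j\in J}$, jointly distributed, with the following property. For all $j$ and $t$, the law of $u^t_j(x)$ conditioned on $\zeta_j=t$ equals the unconditioned law of $\bar u_j(x)$.*
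2. *Suppose the machine halts on $m$. Then there is a continuous $\phi\colon\mathbb R^6\to[0,1]$ with $\phi(T,T')=\phi(T,-T')$ such that*
$$\frac1{|J|}\sum_{j\in J}\big(\phi(u^{+1}_j(x))-\phi(\bar u_j(x))\big)\ \ge\ c\qquad\text{for every }x\in X.$$

*Proof.* (1) Take $x$ from Lemma 11(2). For $j=(l,\chi,\chi')$ we have $Y^l\chi=\langle\beta\rangle$ and $Y^l\chi'=\langle\beta'\rangle$, where all the signs $\beta_n,\beta'_n$ are independent and uniform. Put $\zeta_j=\beta'_1$.

Given $\zeta_j=t$, the sequence $t\beta'$ consists of the digit $1$ followed by uniform independent signs, independent of $\beta$. The digit sequence of $D(\mathbf e+\langle\beta'\rangle)$ has the same description.

(2) The function $\max(\tau(Y^1),\tau(Y^2))$ is continuous on the compact set $X$. By Lemmas 10 and 11(1), it has no zero. Let $\eta>0$ be its minimum, and define
$$\phi(T,T')=\frac{\mathrm{def}(T')}{\mathrm{def}(T)+\mathrm{def}(T')+\eta}.$$
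By (3), $\phi$ has the required symmetry.

Fix $x$. For $j=(l,\chi,\chi')$, write
$$a=\mathrm{def}(Y^l\chi)+\eta,\qquad b=\mathrm{def}(Y^l\chi'),\qquad b'=\mathrm{def}\big(D(\mathbf e+Y^l\chi')\big).$$
By (3), $b'\le b/2$. The $j$-th summand is therefore
$$\frac b{a+b}-\frac{b'}{a+b'}=\frac{a(b-b')}{(a+b)(a+b')}\ \ge\ \frac{ab}{2(a+b)^2}\ \ge\ 0.$$

Choose $l$ with $\tau:=\tau(Y^l)\ge\eta$, and take the pair $\chi,\chi'$ from Lemma 10. For this $j$ we have $a,b\ge\tau$ and $a+b\le(2C+1)\tau$. So this summand is at least $1/(2(2C+1)^2)$. ∎

## 5 Undecidability for Bilinear pPA

**Theorem 13 (Inapproximability).** *Fix a rational $0<\varepsilon<1/2$. There are a number $d$ and a computable sequence of bilinear pPAs $\mathcal M_m$ with $d$ parameters, all with the same graph and the same absorbing target $\top$, such that the following hold for $R=[0,1]^d$.*

- *The region $R$ is graph-preserving. Every transition probability is constant or takes values in $[1/4,3/4]$ on $R$.*
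- *If the machine halts on $m$, then $\mathrm{val}(\mathcal M_m,R,\Diamond\top)\ge1-\varepsilon$.*
- *Otherwise, $\mathrm{val}(\mathcal M_m,R,\Diamond\top)\le\varepsilon$.*

### 5.1 The Reduction

The strategy sees every transition, so the model cannot secretly shuffle the two vectors that a test compares. Instead, the sign of a parameter determines their order, and the strategy has to guess this sign.

*Proof of Theorem 13.* We use parameters in $[-1,1]$. Rescaling them to $[0,1]$ preserves bilinearity.

**One round.** The parameters are:

- two points $x^0,x^1\in X$;
- numbers $\zeta_{j,o}$ for $j\in J$ and $o\in\{0,1\}$;
- two numbers $\theta_1,\theta_2$.

Write $\theta=(\theta_1+\theta_2)/2$. The round starts by moving to a state $(j,t,o)\in J\times\{\pm1\}\times\{0,1\}$ chosen uniformly. For this state put $u=u^t_j(x^o)$ and $\bar u=\bar u_j(x^{1-o})$, and define the *observation vector*
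$$O=\big(\theta_1-\theta_2,\ \ \theta_1\theta_2,\ \ u+\bar u,\ \ \theta\,(u-\bar u)\big)\in\mathbb R^{14}.$$
Its entries are bilinear polynomials. Compute a rational $\gamma>0$ such that $\gamma|O_i|\le1/4$ on the parameter cube, for all $i$ and all $(j,t,o)$. The state $(j,t,o)$ has two kinds of actions.

- For each $i\le14$, the action $\mathsf{probe}_i$ leads to one of two auxiliary states, with probabilities $\frac12\pm\gamma O_i$. Both return to $(j,t,o)$.
- For $b\in\{\pm1\}$, the action $\mathsf{guess}_b$ ends the round. The round is won with probability
$$\frac12+\frac1{16}\Big(b\,\theta\,(1+t\zeta_{j,o})+1-\theta_1\theta_2\Big)\tag{5}$$
and is lost otherwise.

The polynomial (5) is bilinear and takes values in $[3/8,3/4]$.

**If the machine does not halt, a fixed prior holds every strategy to $1/2$.** Let $(x^o,(\zeta_{j,o})_j)$ for $o=0,1$ be two independent samples from Proposition 12(1). Let $\theta_1=\theta_2=\theta$ be a further independent uniform sign. Then $1-\theta_1\theta_2=0$.

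Fix a strategy and a state $(j,t,o)$. Put $b=0$ if the strategy never guesses. The play up to the guess depends on the valuation only through $O$. So the expectation of $b$ given the valuation is a bounded Borel function $g(O)$. By (5), the winning probability, averaged over the prior, is at most
$$\tfrac12+\tfrac1{16}\,\mathbb E\big[g(O)\,\theta\,(1+t\zeta_{j,o})\big].$$

If $\zeta_{j,o}=-t$, the integrand is zero. Given $\zeta_{j,o}=t$, the vectors $u$ and $\bar u$ are independent and identically distributed. So $(u+\bar u,\,u-\bar u)$ and $(u+\bar u,\,\bar u-u)$ have the same conditional law, and $O$ is conditionally independent of $\theta$. The expectation is therefore zero.

**If the machine halts, one strategy wins with probability at least $1/2+c/32$ at every valuation.** Take $\phi$ from Proposition 12(2). For the state $(j,t,o)$ define the continuous function
$$\psi(v)=\theta\,\big(\phi(u)-\phi(\bar u)\big)\in[-1,1].$$

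The vector $O$ determines $\theta^2=\theta_1\theta_2+(\theta_1-\theta_2)^2/4$. If $\theta=0$, then $\psi=0$. Otherwise $O$ determines $(\theta,u,\bar u)$ up to replacing it by $(-\theta,\bar u,u)$, which leaves $\psi$ unchanged. So $O(v)=O(v')$ implies $\psi(v)=\psi(v')$. By compactness, there is $\xi>0$ such that
$$\|O(v)-O(v')\|_\infty\le2\xi\quad\Longrightarrow\quad|\psi(v)-\psi(v')|\le c/8 .$$

The strategy uses each probe a fixed number of times. This number is large enough that, at every $v$, its estimate of $O(v)$ is within $\xi$ with probability at least $1-c/16$. It then selects a valuation $v'$ whose observation vector is closest to the estimate in the maximum norm, and guesses a random $b$ with mean $\psi(v')$. Consequently
$$|\mathbb E\,b-\psi(v)|\le c/8+2\cdot c/16=c/4.$$

Since $|\theta(1+t\zeta_{j,o})|\le2$, replacing $\mathbb E\,b$ by $\psi(v)$ changes the bracket in (5) by at most $c/2$. After this replacement, its first term is
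$$\theta^2\,\big(\phi(u)-\phi(\bar u)\big)\,(1+t\zeta_{j,o}).$$
The number $\phi(u)$ does not depend on $t$, so averaging over $t$ removes the last factor. Averaging over $o$ and $j$ then gives
$$\theta^2\cdot\frac12\sum_{o\in\{0,1\}}\frac1{|J|}\sum_{j\in J}\big(\phi(u_j^{+1}(x^o))-\phi(\bar u_j(x^o))\big)\ \ge\ \theta^2c.$$

Also $1-\theta_1\theta_2\ge1-\theta^2\ge(1-\theta^2)c$. The average of the bracket in (5) is thus at least $c-c/2$, as claimed.

**Amplification.** Choose $k$ with $\exp(-2k(c/64)^2)\le\varepsilon$. The pPA $\mathcal M_m$ plays $k$ rounds in sequence, with disjoint copies of the parameters, and counts the wins in its state. After the last round it moves to $\top$ if at least $(1/2+c/64)k$ rounds were won, and to another absorbing state otherwise. Its graph and its number of parameters do not depend on $m$.

Suppose the machine halts. Use the above strategy independently in each round. At any fixed valuation the rounds are independent, so Hoeffding's inequality gives $\Pr(\Diamond\top)\ge1-\varepsilon$.

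Suppose it does not halt. Draw the parameters of the rounds independently from the above prior, and fix any strategy. The parameters of a round are independent of the history before that round. So, conditioned on this history, the round is won with probability at most $1/2$.

The number of wins is therefore stochastically dominated by a binomial variable with parameters $k$ and $1/2$. By Hoeffding's inequality, the prior average of $\Pr(\Diamond\top)$ is at most $\varepsilon$. The infimum over valuations is at most this average. ∎

### 5.2 Consequences for Assume-Guarantee Reasoning

Call a proof system *effective* if its provable statements are recursively enumerable. This includes every AG calculus with finitely described assumptions and decidable premises and side conditions, such as those built on [KNPQ13, MQK25].

**Corollary 14.** *Fix a rational $0<\varepsilon<1/2$, and write $\mathrm{val}_m=\mathrm{val}(\mathcal M_m,R,\Diamond\top)$.*

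1. *For every sound and effective proof system, there is an $m$ with $\mathrm{val}_m\le\varepsilon$ for which it does not prove $\mathrm{val}_m<1-\varepsilon$.*
2. *There is an $m$ with $\mathrm{val}_m\le\varepsilon$ such that $\mathrm{val}(\mathcal M_m,F,\Diamond\top)\ge1-\varepsilon$ for every non-empty finite set $F\subseteq R$ of rational valuations.*
3. *No computable function of $m$ bounds the memory needed to guarantee probability above $1/2$ in the instances with $\mathrm{val}_m\ge1-\varepsilon$.*
4. *For arbitrary pPAs on graph-preserving rational boxes, and rational $\lambda$, the property $\mathrm{val}(\mathcal M,R,\Diamond\top)>\lambda$ is recursively enumerable. So the gap problem of Theorem 13 is exactly as hard as the halting problem.*

**Remark 15.** The gap cannot be widened to $0$ versus $1$. On a compact graph-preserving region, the value is $0$ exactly if $\top$ is unreachable. It is $1$ exactly if $\top$ can be reached almost surely. Both are properties of the graph.

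## 6 Related Work

Kwiatkowska et al. [KNPQ13] developed multi-objective AG reasoning for probabilistic automata, and Mertens et al. [MQK25] lifted it to pPAs. The extended version [MQK26] adds robust automata and simulation-based rules. These works quantify universally over both strategies and uncertainty.

The complexity of parameter synthesis is studied in [WJPK19, JKPW21]. When robust strategies are restricted to bounded memory, the problem stays within the theory of the reals; see [EJPS26] for recent results on regret and finite portfolios. Arming et al. [ABCKS18] allow history-dependent strategies, but optimise the expectation under a given discrete prior. Bilinear pPAs belong to the multi-affine class used in parameter lifting [Qua+16].

The closest earlier work concerns *multi-environment MDPs*, which correspond to finite regions. Raskin and Sankur [RS14] approximate the value for two environments. Chatterjee et al. [CDRS25] handle any finite number with parity objectives, and Bordais and Raskin [BR26] improve the complexity. Theorem 5 passes from finitely many valuations to a continuum. Unlike those results, it requires a common graph. Theorem 13 shows that even with a common graph, they do not extend to polynomial families over a box.

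For partially observable MDPs, approximation is undecidable [MHC03], but those reductions use a hidden state that changes over time. Robust MDPs are often studied under rectangular uncertainty, where the choices at different states are independent [WKR13, Asa+26]. Wang and Si [WS26] consider non-rectangular static uncertainty with average rewards and relate robust optimality to sublinear regret. In our setting irreversible choices can rule out sublinear regret.

Our proofs adapt several known ideas:

- Sampling inside end components appears in [RS14, KPR18, CDRS25].
- Hiding a small error by Gaussian noise is the device behind the Gaussian mechanism of differential privacy [Dwo+06].
- Encoding computations in digit expansions follows the spirit of [JM84].
- Lemma 9 is a dictatorship test of the kind used for the long code [BGS98], and the masks are one-time pads.
- Proposition 12(2), where a bounded function gains a fixed amount at every point, is modelled on the "Ponzi scheme" characterisation of non-amenability [BW92].

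## 7 Conclusion

We located a computability boundary for robust strategies on graph-preserving regions. If a strategy observes the outcomes of affine components, a computable amount of learning is nearly optimal, and multi-objective synthesis reduces to linear programming. If it can observe bilinear combinations without seeing their factors, no non-trivial approximation is possible, and no effective proof system is complete for upper bounds.

We have not optimised the running time in Theorem 5, and the fixed number of parameters in Theorem 13 is very large. The complexity of the affine case and the smallest number of parameters that yields undecidability remain to be determined. It would also be useful to have AG rules that exploit Lemma 7 without constructing the composition.

## A Omitted Proofs

### A.1 Proofs of Section 2

*Proof of Lemma 4.* (1) Partition $S$ into *classes*: the state sets of the MECs, and singletons for all other states. Internal steps stay within a class.

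Give level $0$ to the classes without an external pair. Give level $\ell+1$ to a class that has no level yet if each of its external pairs has a successor in a class of level at most $\ell$.

Every class receives a level. Otherwise, each remaining class has an external pair all of whose successors lie in remaining classes. Choose one such pair per class, and take a bottom strongly connected component of the resulting graph on classes. Its chosen pairs, together with the MECs of its classes, form an EC containing an external pair. This is a contradiction.

All levels are below $|S|$, and every external step lowers the level with probability at least $p_{\min}$. By induction on the level, after any history there are fewer than $|S|$ further external steps with probability at least $p_{\min}^{|S|}$. The expected number of external steps is therefore at most $|S|/p_{\min}^{|S|}\le K$.

(2) From any state of the MEC, some sequence of at most $|S|$ internal steps ends by playing the given pair. Uniform play follows this sequence with probability at least $(p_{\min}/|Act|)^{|S|}$. The expected waiting time is thus at most $K$. ∎

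### A.2 Proofs of Section 5

*Proof of Corollary 14.* (1) Otherwise, by Theorem 13 and soundness, the system would prove $\mathrm{val}_m<1-\varepsilon$ exactly for the non-halting inputs. These would then be recursively enumerable.

(2) For a finite set $F$ of rational valuations, $\mathrm{val}(\mathcal M_m,F,\Diamond\top)$ can be approximated to any precision [CDRS25]. It is an upper bound on $\mathrm{val}_m$. Enumerating all $F$ and all precisions gives a sound and effective proof system for the statements $\mathrm{val}_m<1-\varepsilon$. Apply (1).

(3) A randomised strategy with a given number of memory states is described by finitely many real numbers. Its reachability probability at $v$ is the least non-negative solution of a linear system, and hence is first-order definable over the reals. By Tarski's theorem, it is decidable whether some such strategy exceeds $1/2$ throughout $R$. A computable memory bound would therefore decide halting.

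(4) Suppose $\inf_{v\in R}\Pr^{v,\sigma}(\Diamond\top)>\lambda$. For each $h$, the set of valuations at which $\sigma$ reaches $\top$ within $h$ steps with probability above $\lambda$ is open in $R$. These sets increase with $h$ and cover $R$. By compactness, one of them equals $R$.

Conversely, if some strategy reaches $\top$ within $h$ steps with probability above $\lambda$ throughout $R$, then the value exceeds $\lambda$, again by compactness. For each $h$, the existence of such a strategy is a first-order sentence over the reals. Enumerating $h$ gives a semi-decision procedure. ∎
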